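\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\P{\mathcal{P}}
\def\E{\mathcal{E}}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\def\L{\mathcal{L}}
\def\GL{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{DEFIN}{Definition}
\newtheorem*{REM}{Remark}
\newtheorem*{QUESTION}{Question}

\begin{document}
\title{Toric principal bundles, flag bundles and syzygies of adjoint line bundles}
\author{Claude}
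\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a flag bundle of a toric principal bundle on a smooth projective toric variety, for instance a projectivized toric vector bundle. We prove a uniform version of Mukai's conjecture for $Y$: if $L$ is any ample line bundle, then $K_Y+mL$ is projectively normal and has property $N_p$ for all $m>c\,(p+1)$, where $c$ depends only on the dimension and the Picard number of $Y$. Over toric surfaces $c$ depends only on the dimension. No such bound exists for the first very ample multiple of $L$, even for threefolds of Picard number three.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In this paper we study the equations and syzygies of the projective varieties that come from toric principal bundles. Let $G$ be a connected reductive group and $X$ a smooth projective toric variety with torus $T$. Kaveh and Manon \cite{KM}, extending work of Klyachko \cite{Klyachko}, classified the $T$-equivariant principal $G$-bundles $\P$ on $X$ by piecewise linear maps to the cone over the Tits building of $G$. Moduli and splitting of these bundles are studied in \cite{HK,Tsvelikhovskiy}. A parabolic subgroup $Q\subset G$ gives a smooth projective variety $Y=\P/Q$, which we call a \emph{toric flag bundle}. The basic examples are the projectivizations $\PP(\E)$ of toric vector bundles.

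An ample line bundle $A$ on $Y$ has \emph{property $N_0$} if its section ring is generated in degree one. It has \emph{property $N_p$} if moreover the ideal of $Y$ is generated by quadrics and the first $p$ steps of the minimal resolution of this ideal are linear. Mukai's conjecture, in the form of a question of Ein and Lazarsfeld \cite{EL}, asks whether $K_Y+mL$ has property $N_p$ whenever $L$ is ample and $m\geq \dim Y+2+p$. Ein and Lazarsfeld proved this when $L$ is very ample. For adjoint bundles on ruled varieties over curves see Butler \cite{Butler}, and for toric varieties see Hering, Schenck and Smith \cite{HSS}.

The study of positivity on $\PP(\E)$ was begun by Hering, Musta\c{t}\u{a} and Payne \cite{HMP}, who showed that ampleness can be tested on invariant curves. Beyond this numerical level the analogy with toric varieties breaks down. An ample toric vector bundle need not be globally generated \cite{DJS}, and the Cox ring of $\PP(\E)$ need not be finitely generated \cite{GHPS}. In Example \ref{ex-hirzebruch} we give threefolds $\PP(\E)$ of Picard number three on which the first very ample multiple of an ample line bundle is arbitrarily large. Thus passing to a very ample multiple and applying \cite{EL} gives no uniform bound. We show that a uniform bound exists all the same. It involves two numbers.

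\begin{DEFIN}
The normal bundle of an invariant curve in $X$ is a sum of line bundles. We let $\iota(X)$ be the number of invariant curves for which some summand has degree at least $3$.
\end{DEFIN}

The second number is a positive integer $\gamma=\gamma(G,Q)$ attached to the flag variety $G/Q$ (Definition \ref{def-gamma}). It is bounded in terms of $\dim G/Q$, and for $\GL(r)$ acting on $\PP^{r-1}$ one can take $\gamma=r$. Our main result is the following (see Theorem \ref{th-main}).

\begin{THM}[Main theorem]\label{th-intro}
Let $Y=\P/Q$ be a complex toric flag bundle of dimension $n$ over $X$. Let $L$ be an ample and $B$ a nef line bundle on $Y$. Then $K_Y+mL+B$ is very ample and has property $N_p$ whenever
$$m>3n(n+1)\,(\iota(X)+\gamma)\,(p+1).$$
\end{THM}

The bound does not involve $L$, the piecewise linear map of $\P$, or the sizes of the intersection numbers on $X$.

\begin{CORO}\label{cor-intro}
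There is a constant $c$, depending only on the dimension and the Picard number of the toric flag bundle $Y$, such that $K_Y+mL$ has property $N_p$ for every ample $L$ and all $m>c\,(p+1)$. If $X$ is a surface, $c$ depends only on the dimension. For a toric vector bundle of rank $r$ on a toric surface and $Y=\PP(\E)$, one can take $c=3(r+1)(r+2)^2$.
\end{CORO}

Indeed, the number of invariant curves is bounded by the dimension and the Picard number of $X$. On a surface, two curves of positive self-intersection meet by the Hodge index theorem, and three invariant curves meet pairwise only on $\PP^2$. Hence $\iota(X)\leq 2$ in that case.

Let us explain the idea of the proof. The usual approach to syzygies through vanishing theorems \cite{BEL,Inamdar,LPP} needs a divisor of bounded degree on $Y\times Y$ that cuts out the diagonal. This can be obstructed by curves over the toric boundary whose normal bundle has a very positive summand. We therefore prove a stronger vanishing theorem, for the pullback of the syzygy bundle to an arbitrary smooth variety $Z\to Y$, by induction on $\dim Z$ (Theorem \ref{th-vanishing}). The generic point of $Z$ lies over a torus orbit. The piecewise linear map attaches to this orbit a point of the building, hence a decomposition of the fibers into Schubert cells, and one of the resulting cells of $Y$ contains the generic point of $Z$. The main new step is that adjoint sections on this cell extend to $Y$, up to a loss that is independent of its normal bundle (Proposition \ref{prop-lifting}). Inside the cell we can cut out the diagonal at a bounded cost. These losses are supported on divisors in $Z$, where the induction applies.

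\begin{REM}
Several tools are borrowed. Testing positivity on invariant curves is the method of \cite{HMP}. Filtering an adjoint bundle by the jumps of a $\Q$-divisor is the technique of Kawamata and Shokurov. The minimization along orbits in Section \ref{sec-lifting} is the idea of Kempf and Ness \cite{KN}.
\end{REM}

We do not obtain the constant $n+2+p$ predicted by Mukai's conjecture, and we do not know whether $\iota(X)$ is needed when $\dim X\geq 3$. It enters only through Proposition \ref{prop-psi}.

\begin{QUESTION}
Does Corollary \ref{cor-intro} hold over every $X$ with a constant that depends only on $n$?
\end{QUESTION}

\noindent{\bf Notation.}
\begin{itemize}
\item The ground field is $\C$. Line bundles are written additively, and $\equiv$ is numerical equivalence. We omit pullbacks when the map is clear.
\item $X$ is a smooth projective toric variety with torus $T$ and fan $\Sigma$. A \emph{stratum} $S\subset X$ is the closure of a $T$-orbit, and $S^\circ$ is that orbit.
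\item For an invariant curve $C\subset X$, $\chi_C$ is a primitive character orthogonal to the cone of $C$. It is a coordinate on $C$ and an invertible function on $S^\circ$ for every stratum $S\supset C$.
\item $F=G/Q$, $Y=\P/Q$, $\pi:Y\to X$ is the projection and $n=\dim Y\geq 1$. We put $Y_S=\pi^{-1}(S)$.
\item $L$ is an ample and $B$ a nef line bundle on $Y$, and $A=K_Y+mL+B$.
\item $\iota=\iota(X)$, $e=n+1+\gamma$ and $b=3(n+1)(\iota+\gamma)$.
\item For a globally generated line bundle $\L$, $M_\L$ is the kernel of the evaluation map $H^0(\L)\otimes\O\to\L$.
\end{itemize}

\section{Preliminaries}
\subsection{Standard results}\label{subsec-standard}
We use the following facts. Here snc stands for simple normal crossings.
\begin{itemize}
\item[(a)] A line bundle on a projective variety with a torus action is nef if it has nonnegative degree on all invariant irreducible curves. Indeed, every curve degenerates to an invariant effective cycle.
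\item[(b)] (Kawamata--Viehweg, \cite[Section 9.1]{Lazarsfeld}.) Let $Z$ be smooth and projective, $D$ a divisor, and $\Delta$ an snc $\Q$-divisor with coefficients in $[0,1)$. If $D-K_Z-\Delta$ is nef and big, then $H^i(Z,D)=0$ for $i>0$.
\item[(c)] (Local vanishing, \cite[Section 9.4]{Lazarsfeld}.) For $(Z,\Delta)$ as in (b) and a log resolution $\mu:Z'\to Z$, one has $R\mu_*\O(K_{Z'/Z}-\lfloor\mu^*\Delta\rfloor)=\O_Z$.
\item[(d)] (\cite{BDPP}.) A divisor on a smooth projective variety is pseudoeffective if it has nonnegative degree on every irreducible curve meeting a given dense open set.
\item[(e)] (\cite[Section 1]{EL}.) Let $A$ be ample and globally generated. If $H^1(M_A^{\otimes k}\otimes A^{\otimes j})=0$ for $1\leq k\leq p+1$ and $j\geq1$, then $A$ is very ample and has property $N_p$.
\item[(f)] (\cite{BB}.) Let $\lambda$ be an action of $\G_m$ on a smooth projective variety $Y$, and let $Y^0$ be a component of the fixed locus. The sets
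$$Y^+=\{y\mid \lim_{s\to0}\lambda(s)y\in Y^0\},\qquad Y^-=\{y\mid \lim_{s\to\infty}\lambda(s)y\in Y^0\}$$
are smooth and locally closed. The limit maps make them Zariski locally trivial bundles of affine spaces over $Y^0$.
\end{itemize}
In (f), every line bundle on $Y^-$ is pulled back from $Y^0$, and the invertible functions on $Y^-$ are constant. Let $R$ be a smooth projective compactification of $Y^-$ on which the limit map extends to $q:R\to Y^0$. Then every line bundle $\L$ on $R$ can be written as
\begin{equation}\label{equ-partial}
\L=q^*(\L_{|Y^0})+\partial(\L)
\end{equation}
for a unique divisor $\partial(\L)$ supported on $R\setminus Y^-$. The map $\partial$ is additive.

\subsection{Cells in flag varieties}\label{subsec-gamma}
Let $\lambda_G$ be a one-parameter subgroup of $G$ with centralizer $G_\lambda$, a connected reductive group. Each component $F^0$ of the fixed locus in $F$ is a flag variety of $G_\lambda$. Let $F^-$ be as in (f).

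Blow up the closure of $F^-$ repeatedly in $G_\lambda$-stable centers disjoint from $F^-$. In this way we obtain a smooth projective $G_\lambda$-variety $\Omega\supset F^-$, with divisorial boundary, on which the inclusion and the limit map extend to morphisms
$$\rho:\Omega\to F,\qquad q:\Omega\to F^0.$$
There is an effective divisor $\Xi$, supported on the boundary, such that $-\Xi$ is $\rho$-ample. The morphism $q$ is smooth because $F^0$ is homogeneous. For $\lambda_G$ trivial we take $\Omega=F$ and $\Xi=0$.

\begin{lemma}\label{lem-boundary}
If $L_F$ is ample on $F$, then every boundary component of $\Omega$ has coefficient at least $1$ in $\partial(\rho^*L_F)$.
\end{lemma}
\begin{proof}
Embed the closure of $F^-$ in its linear span by the very ample bundle $L_F$. Consider the linear projection onto the extreme weight space that dominates as $s\to\infty$. Wherever it is defined, it is the limit map. Its image is irreducible, fixed, and meets $F^0$, so it lies in $F^0$. Hence the base locus of the projection is exactly the complement of $F^-$. The pullback of its base ideal to $\Omega$ is $\O(-\partial(\rho^*L_F))$.
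\end{proof}

The data $(G_\lambda,F^0,F^-)$ depend only on the Levi and parabolic subgroups defined by $\lambda_G$ and on the choice of a component. Up to conjugacy there are finitely many possibilities, and we fix $(\Omega,\Xi)$ for each. Let $L_0$ be the smallest ample line bundle on $F$. Every ample line bundle on $F$ is the sum of $L_0$ and a globally generated one.

\begin{definition}\label{def-gamma}
We let $\gamma$ be a positive integer such that, for each of these $(\Omega,\Xi)$:
\begin{itemize}
\item[(1)] $\gamma\rho^*L_0-\Xi$ is very ample;
\item[(2)] the coefficients of $\Xi$ and of $\partial(\rho^*K_F-K_\Omega)$ have absolute value at most $\gamma$.
\end{itemize}
\end{definition}

Only the image of $G$ in $\operatorname{Aut}(F)$ matters here. In each dimension there are finitely many flag varieties with a faithful transitive action of a semisimple group. So $\gamma$ can be chosen to depend only on $\dim F$.

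\begin{example}[Projective space]
Let $G=\GL(r)$ and $F=\PP^{r-1}$, $r\geq2$. Then $F^0=\PP^i$ and the closure of $F^-$ is a linear subspace $\PP^j$. If $j=i$ there is no boundary. Otherwise let $\Omega$ be the blowup of $\PP^j$ along the subspace complementary to $F^0$, and let $\Xi=\partial(\rho^*L_0)$ be the exceptional divisor. Then $\partial(\rho^*K_F-K_\Omega)=(j-i+1-r)\,\Xi$, and $\gamma=r$ works.
\end{example}

\subsection{Cells in toric flag bundles}\label{subsec-cells}
By \cite{KM}, over the affine chart of a cone $\sigma$ the bundle $\P$ is trivial, with $T$ acting through a homomorphism $\phi_\sigma:T\to G$. For a lattice point $\lambda\in\sigma$, the one-parameter subgroup $\phi_\sigma\circ\lambda$ represents the value at $\lambda$ of the piecewise linear map of $\P$. In particular, its conjugacy class does not depend on $\sigma$.

Let $S$ be the stratum of a cone $\tau$, let $\lambda$ be the sum of the primitive generators of $\tau$, and put $\lambda_G=\phi_\tau\circ\lambda$. Then $\lambda$ fixes $S$ pointwise and has weight $1$ on its normal bundle. The set
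$$\P_S=\{x\in\P_{|S}\mid \lambda(s)x=x\lambda_G(s)\text{ for all }s\}$$
is a $T$-equivariant principal $G_\lambda$-bundle over $S$, and $Y_S=\P_S\times^{G_\lambda}F$. The components of the fixed locus of $\lambda$ in $Y$ that lie over $S$ are the varieties $Y^0=\P_S\times^{G_\lambda}F^0$. Since the normal weights of $S$ are positive, we have $Y^-=\P_S\times^{G_\lambda}F^-$. We call such a $Y^-$ a \emph{cell over $S$}. The cells over $S$ partition $Y_S$.

To a cell we attach the compactification $R=\P_S\times^{G_\lambda}\Omega$. It has $T$-equivariant morphisms
$$\rho:R\to Y,\qquad q:R\to Y^0,\qquad \varpi:R\to S,$$
of which the last two are smooth. Boundary divisors of $R$ correspond to those of $\Omega$, and $\partial$ can be computed on a fiber of $\varpi$. We put
$$H=\gamma\rho^*L-\Xi.$$

\section{Positivity along the diagonal}\label{sec-diagonal}
Let $\varpi:R\to S$ be a smooth projective $T$-equivariant morphism to a stratum, and let $H$ be a line bundle on $R$. For an invariant curve $C\subset S$ put $R_C=\varpi^{-1}(C)$.

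\begin{definition}
We say that $(R,H)$ is \emph{very ample over curves} if, for every invariant curve $C\subset S$, the bundle $H$ is very ample on $R_C$ and $H-\varpi^*\O_C(1)$ is nef on $R_C$. If $S$ is a point we require $H$ to be very ample.
\end{definition}

Such an $H$ is nef by fact (a) of Section \ref{subsec-standard}.

\begin{lemma}\label{lem-curves}
The pair $(Y,L)$, and the pair $(R,H)$ attached to any cell, are very ample over curves.
\end{lemma}
\begin{proof}
We treat $(R,H)$. The same argument, with $\Omega=F$, $\Xi=0$ and $1$ in place of $\gamma$, treats $(Y,L)$. By Definition \ref{def-gamma}, $H$ is very ample on the fibers of $\varpi$.

By Grothendieck's theorem \cite{Grothendieck}, the restriction of $\P_S$ to $C\cong\PP^1$ is induced from the $\G_m$-bundle $\A^2\setminus0$ by a cocharacter of $G_\lambda$. Thus line bundles on $Y_C$ and $R_C$ correspond to $\G_m$-linearized line bundles on $F$ and $\Omega$. The direct image on $C$ of such a bundle is $\bigoplus\O(w)$, where $w$ runs over the weights of its space of sections. A fixed point gives a section over $C$, on which the degree of the bundle is its weight at that point.

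Since $L$ is ample, its weights at the fixed points of $F$, and hence of $\Omega$, are at least $1$. The weight of a nonzero eigensection lies between the weights at the two ends of a general orbit. So $\varpi_*H\subset\varpi_*(\gamma L)$ is a sum of line bundles of positive degree on $C$. It follows that $H-\varpi^*\O_C(1)$ is globally generated and embeds each fiber. This gives both claims.
\end{proof}

For an invariant curve $C\subset S$, let $a_C$ be the largest degree of a summand of its normal bundle in $S$ (and $a_C=0$ if $C=S$). Choose a smooth projective toric modification $S'\to S$ on which every $\chi_C$ defines a morphism to $\PP^1$. Define the nef line bundle
$$\Psi=\sum_{C\subset S,\ a_C\geq3}a_C\,\chi_C^*\O(1)$$
on $S'$. The sum has at most $\iota$ terms. Put $R'=R\times_SS'$.

\begin{proposition}\label{prop-graph}
Suppose $(R,H)$ is very ample over curves. Let $E$ be the exceptional divisor of the blowup of $R\times R'$ along the graph of $R'\to R$. Then
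$$H_1+H_2+\Psi_2-E$$
is nef, where the subscripts denote pullback from the two factors.
\end{proposition}
\begin{proof}
If $S$ is a point, this holds because $H$ is very ample. Otherwise let $\Gamma$ be an irreducible curve that is invariant under the diagonal action of $T$. If $\Gamma$ is disjoint from $E$ there is nothing to prove.

Suppose $\Gamma$ meets $E$ but is not contained in it. Then it meets $E$ in a fixed point. So the two images of $\Gamma$ in $S$ are points or invariant curves, and they pass through a common fixed point of $S$. They cannot be two distinct curves: the characters of these curves would be linearly independent, whereas $T$ acts on $\Gamma$ through a quotient of dimension at most one. Hence $\Gamma$ maps into $R_C\times R_C$ for a single $C$. As $H$ is very ample on $R_C$, the ideal of the diagonal of $R_C$ twisted by $H_1+H_2$ is globally generated. Thus $(H_1+H_2-E)\cdot\Gamma\geq0$.

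For curves inside $E$ we must show that the pullback of $\Omega^1_R\otimes\O(2H+\Psi)$ is nef on each invariant curve $\Gamma'\subset R'$. Such a curve maps into some $R_C$. Consider the sequence
$$0\to \varpi^*N^\vee_{C/S}\to\Omega^1_R{}_{|R_C}\to\Omega^1_{R_C}\to0.$$
The bundle $\Omega^1_{R_C}(2H)$ is globally generated. Let $\delta\geq0$ be the degree of $\Gamma'\to C$. The summands of $N^\vee_{C/S}$ have degree at least $-a_C\delta$ on $\Gamma'$. We have $H\cdot\Gamma'\geq\delta$, and $\Psi\cdot\Gamma'\geq a_C\delta$ if $a_C\geq3$. So our bundle is an extension of nef bundles.
\end{proof}

Restricting to a fiber over $R'$, we see that $H-E_y$ is nef on the blowup of any point $y\in R$. The same holds for $L$ on $Y$. This has the following standard consequence.

\begin{corollary}\label{cor-generation}
Let $W\subset Y$ be a subvariety and $\tilde W\to W$ a resolution that is an isomorphism over the smooth locus. For $l\geq n+1$ and $B'$ nef, $K_{\tilde W}+lL+B'$ is globally generated at every smooth point of $W$.
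\end{corollary}
\begin{proof}
On the blowup of $\tilde W$ at such a point $y$, the divisor $lL+B'-(\dim W)E_y$ is nef and big. By fact (b), $K_{\tilde W}+lL+B'$ twisted by the ideal of $y$ has no $H^1$.
\end{proof}

In general no bounded multiple of $L$ dominates $\Psi$ in the nef order. The next statement says that a bounded multiple does so in the pseudoeffective order.

\begin{proposition}\label{prop-psi}
Let $Z$ be a smooth projective variety with a morphism to $Y_S\times_SS'$ that sends its generic point over $S^\circ$. Then $2\iota L-\Psi$ is pseudoeffective on $Z$.
\end{proposition}
\begin{proof}
Let $f:\Gamma\to Y_S$ be a map from a smooth projective curve whose generic point lies over $S^\circ$. We first show that, for every invariant curve $C\subset S$,
\begin{equation}\label{equ-degree}
\deg(\chi_C\circ\pi\circ f)\leq\deg f^*L.
\end{equation}
Take a lattice point $\eta$ in the relative interior of the cone of $C$, and resolve the rational map $\A^1\times\Gamma\dashrightarrow Y$ given by $(s,x)\mapsto\eta(s)f(x)$. The strict transform of $\{0\}\times\Gamma$ gives a map $f_0:\Gamma\to Y_C$. Since $L$ is nef, $\deg f^*L\geq\deg f_0^*L$. By Lemma \ref{lem-curves}, the latter is at least the degree of $\pi\circ f_0:\Gamma\to C$. This degree is the left side of \eqref{equ-degree}, because $\chi_C$ is $\eta$-invariant.

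Now let $a_C\geq 3$. Then $C$ has self-intersection $a_C$ in an invariant surface of $S$. If $C'$ and $C''$ are its two neighbors in that surface, then $\chi_C^{a_C}=\chi_{C'}^{\pm1}\chi_{C''}^{\pm1}$. Hence $a_C\deg(\chi_C\circ\pi\circ f)\leq2\deg f^*L$. Sum over $C$ and apply fact (d).
\end{proof}

\section{Extending adjoint sections from a cell}\label{sec-lifting}
Fix a cell $Y^-$, with $\lambda$, $Y^0$, $Y^+$ and $R$ as in Section \ref{subsec-cells}. Define a line bundle on $Y^0$ by
$$\N=\det N^\vee_{Y^0/Y^+}+eL.$$
The conormal bundle here can have very negative summands. Nevertheless we have the following.

\begin{lemma}\label{lem-nef}
The line bundle $\N$ is nef.
\end{lemma}
\begin{proof}
It suffices to test $\N$ on smooth rational curves. To see this, note that an invariant curve of $Y^0$ lies over an invariant curve $C\subset S$, unless $S$ is a point and $Y^0=F^0$. The preimage of $C$ is $(\A^2\setminus0)\times^{\G_m}F^0$, as in Lemma \ref{lem-curves}. On it acts the product of $\G_m^2$ and a maximal torus of $G_\lambda$. The curves invariant under this larger torus are sections over $C$ or torus invariant curves in a flag variety, and all of these are smooth and rational.

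Let $\Gamma\subset Y^0$ be a smooth rational curve, and let $W$ be the closure of its preimage in $Y^+$. Then $W$ is smooth along $\Gamma$. Corollary \ref{cor-generation} gives $0\leq(K_W+eL)\cdot\Gamma=-2+\N\cdot\Gamma$.
\end{proof}

The line bundles $K_R+q^*\N$ and $K_Y+eL$ have the same restriction to $Y^0$. This identification extends uniquely, and hence $\lambda$-equivariantly, to $Y^-$.

\begin{proposition}\label{prop-lifting}
Let $L'$ be ample on $Y$. Every section of $K_R+q^*\N+L'$ on $R$ agrees over $Y^-$ with a global section of $K_Y+eL+L'$ on $Y$.
\end{proposition}
\begin{proof}
If $S=X$, then $R=Y$ and there is nothing to prove. Assume $S\neq X$.

{\bf Step 1:} We choose coordinates. Say that a function $f$ has \emph{degree} $j$ if $f(\lambda(s)y)=s^jf(y)$. Linearize $L$ so that $\lambda$ acts trivially on $L_{|Y^0}$, and use the same word for sections of multiples of $L$.

By Luna's slice theorem \cite{Luna}, a point of $Y^0$ has a $\lambda$-stable affine neighborhood $U$ with homogeneous \'etale coordinates $(t,z,x)$ as follows. The $t_i$ have degree $0$, the $z_i$ have negative degrees, and $x_1,\ldots,x_h$ have positive degrees $a_1,\ldots,a_h$. The ring $\O(U)$ is generated by the $z_i$ and $x_i$ over its degree zero part. Moreover,
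$$Y^-\cap U=\{x=0\},\qquad Y^+\cap U=\{z=0\}\cong(Y^0\cap U)\times\A^h.$$
We may assume that $a_1=1$, since $\lambda$ has weight $1$ on the normal bundle of $S$. We may also assume that $L$ has a generator $\ell$ of degree $0$ on $U$, and that $L'$ has a generator $\ell'$. Put $a=\sum a_i$.

The substitution $x_1=u$, $x_i=u^{a_i}x_i'$ $(i\geq2)$ defines a chart of a weighted blowup of $U$. In this chart $dx=u^{a-1}du\wedge dx'$. Let $E$ be the prime divisor $\{u=0\}\cong(Y^-\cap U)\times\A^{h-1}$.

Let $w$ be a homogeneous section of degree $j$ of a multiple of $L$, viewed as a function by means of $\ell$. Write $\bar w$ for its restriction to $\{z=0,\ x_1=1\}\cong(Y^0\cap U)\times\A^{h-1}$. A monomial of degree $j$ that involves some $z_i$ has order greater than $j$ in $u$. A function of degree zero is constant on the fibers of $Y^-\to Y^0$. Therefore
\begin{equation}\label{equ-initial}
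w=u^j\,(\bar w+O(u)),
\end{equation}
where $\bar w$ is pulled back to $E$ by $q$. The point of \eqref{equ-initial} is that the leading term does not involve $z$.

{\bf Step 2:} We prove an estimate on $Y^+$. Apply Corollary \ref{cor-generation} to an equivariant resolution of the closure of $Y^+$. We get eigensections $\kappa_1,\ldots,\kappa_N$ of $K+eL$ on this resolution, none vanishing identically on $Y^0$, that generate along $Y^0$. They have degree $a$, so on $Y^+\cap U$
$$\kappa_l=f_l\,dt\wedge dx\otimes\ell^e,\qquad f_l\in\O(Y^0\cap U).$$
Their restrictions to $Y^0$ generate $K_{Y^0}+\N$. We claim that there are $k>0$ and sections $w_i\in H^0(Y,keL)$ of degree $ka$ such that, for all $l$,
\begin{equation}\label{equ-estimate}
\int_{(Y^0\cap U)\times\A^{h-1}}\frac{|f_l|^2}{\max_i|\bar w_i|^{2/k}}\,|dt\wedge dx'|^2<\infty.
\end{equation}

Choose $k_0$ with $k_0eL$ very ample on $Y$, and a basis of sections $v_j$ of degrees $d_j$. These define a continuous metric on $eL$, for which $\kappa_l$ is square integrable. Putting $r=\log|u|$, this says that
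$$\int|f_l|^2\Big(\int_{-\infty}^\infty \exp(-\psi(r))\,dr\Big)|dt\wedge dx'|^2<\infty,\qquad
\psi(r)=\frac2{k_0}\max_j\big(\log|\bar v_j|+(d_j-k_0a)r\big).$$
The function $\psi$ is convex and piecewise linear, and its slopes are bounded by a constant $c>0$ independent of the point. So the inner integral is at least $(2/c)\exp(-\inf\psi)$. In particular $\inf\psi$ is finite almost everywhere. Where it is finite it is attained, and
$$\inf\psi=\frac2{k_0}\big(\theta\log|\bar v_j|+(1-\theta)\log|\bar v_{j'}|\big),\qquad\theta d_j+(1-\theta)d_{j'}=k_0a.$$
Here either $j=j'$ and $\theta=1$, or $d_j<k_0a<d_{j'}$. There are finitely many such triples $(j,j',\theta)$, and $\theta$ is rational. Let $k_1$ be a common denominator and put $k=k_0k_1$. Let the $w_i$ be the products $v_j^{\theta k_1}v_{j'}^{(1-\theta)k_1}$. Then $\exp(\inf\psi)\leq\max_i|\bar w_i|^{2/k}$, which proves \eqref{equ-estimate}. In particular, not all the $\bar w_i$ are zero.

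{\bf Step 3:} We transfer the estimate to $E$. Let $\sigma$ be a section of
$$K_R+q^*\N+L'=K_{R/Y^0}+q^*(K_{Y^0}+\N)+L'.$$
Over $Y^-\cap U$ write $\sigma=\varphi\,dt\wedge dz\wedge dx\otimes\ell^e\otimes\ell'$. Fix a smooth metric on $L'$. The map $q$ is smooth and proper, $Y^0$ is compact, and the $\kappa_l$ generate $K_{Y^0}+\N$. Hence the integral of $|\varphi|^2|\ell'|^2|dz|^2$ over the fibers of $q$ is at most a constant times $\sum_l|f_l|^2$. By Fubini's theorem and \eqref{equ-estimate},
\begin{equation}\label{equ-on-E}
\int_E\frac{|\varphi|^2|\ell'|^2}{\max_i|\bar w_i|^{2/k}}\,|dt\wedge dz\wedge dx'|^2<\infty.
\end{equation}

{\bf Step 4:} We extend from $E$. Take a log resolution $\tilde Y\to Y$ of the linear system spanned by the $w_i$, on which $E$ appears as a smooth divisor. We keep the name $E$ for it. By \eqref{equ-initial}, the fixed part of the system is $k(aE+\Theta)$, where $\Theta$ is an effective $\Q$-divisor not containing $E$, and $E+\Theta$ has snc support. The divisor $eL-aE-\Theta$ is nef, and $L'$ is nef and big. By fact (b), the restriction map
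$$H^0\big(\tilde Y,K_{\tilde Y}+E+(eL-aE+L')-\lfloor\Theta\rfloor\big)\to H^0\big(E,K_E+(eL-aE+L')-\lfloor\Theta\rfloor\big)$$
is surjective.

Consider the rational section $\varphi\,dt\wedge dz\wedge dx'\otimes u^a\ell^e\otimes\ell'$ of $K_E+(eL-aE+L')$. The restrictions to $E$ of the $w_i/u^{ka}$ generate the ideal of $k\Theta_{|E}$. So \eqref{equ-on-E} says exactly that this section is regular and vanishes along $\lfloor\Theta\rfloor_{|E}$. Lift it to $\tilde Y$. As $(a-1)E+\lfloor\Theta\rfloor$ is effective, the lift lies in
$$H^0(\tilde Y,K_{\tilde Y}+eL+L')=H^0(Y,K_Y+eL+L').$$
Write it on $U$ as $\tilde\varphi\,dt\wedge dz\wedge dx\otimes\ell^e\otimes\ell'$. From $dx=u^a\,(du/u)\wedge dx'$ we get $\tilde\varphi_{|x=0}=\pm\varphi$. After adjusting the sign, the lift restricts to $\sigma$.
\end{proof}

\section{Syzygies of toric flag bundles}\label{sec-syzygies}
In this section we assume $m\geq b$. By Corollary \ref{cor-generation}, $A=K_Y+mL+B$ is then ample and globally generated. We deduce the main theorem from a vanishing statement that is stable under passing to divisors.

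\begin{definition}
Let $Z$ be a smooth projective variety with a morphism to $Y$. A divisor $D$ on $Z$ is \emph{$t$-adjoint} if $D-K_Z-\Delta-tL$ is ample for some snc $\Q$-divisor $\Delta$ with coefficients in $[0,1)$.
\end{definition}

As ampleness is an open condition, allowing coefficients in $[0,1]$ gives the same notion.

\begin{theorem}\label{th-vanishing}
Let $m\geq b$ and $k\geq1$. Let $g:Z\to Y$ be any morphism from a smooth projective variety, and let $D$ be a $t$-adjoint divisor on $Z$ with $t\geq kb\dim Z$. Then
$$H^i\big(Z,\,g^*M_A^{\otimes k}\otimes\O(D)\big)=0\quad\text{for all }i>0.$$
\end{theorem}

\begin{proof}
We use induction on $\dim Z$, the case of a point being trivial. Put $M=g^*M_A$.

{\bf Step 1:} We may replace $Z$ by a higher birational model. Let $\mu:Z'\to Z$ be a log resolution of $(Z,\Delta)$ and put $D'=\mu^*D+K_{Z'/Z}-\lfloor\mu^*\Delta\rfloor$. By fact (c) and the projection formula, the cohomology groups in question do not change. Moreover,
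$$D'-K_{Z'}-\{\mu^*\Delta\}=\mu^*(D-K_Z-\Delta).$$
Adding to $\{\mu^*\Delta\}$ a small effective exceptional divisor whose negative is $\mu$-ample, we see that $D'$ is $t$-adjoint.

Let $S$ be the stratum such that the generic point of $Z$ lies over $S^\circ$. Let $Y^-$ be the cell over $S$ that contains its image, and let $R$, $H$, $R'$ and $\Psi$ be as above. After a modification we may assume that $g$ factors as $Z\to R'\to R\to Y$. Effective boundary divisors of $R$ pull back to effective divisors on $Z$.

{\bf Step 2:} We prove a vanishing theorem for an auxiliary line bundle on $R$. Put
\begin{align*}
A_R&=K_R+q^*\N+(m-e)L+B-n\Xi\\
&=K_R+nH+\big(q^*\N+(m-e-n\gamma)L+B\big).
\end{align*}
We have $m>e+n\gamma$, and $\rho$ is birational onto its image. By Lemma \ref{lem-nef}, the last bracket is therefore nef and big. So $A_R$ has no higher cohomology, and it is globally generated by the argument of Corollary \ref{cor-generation}. Let $M_R$ be the pullback of $M_{A_R}$ to $Z$. We claim the following.

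\smallskip
\noindent$(\ast)$ \emph{Let $D'$ be a divisor on $Z$ and $\Delta'$ an snc $\Q$-divisor with coefficients in $[0,1)$. If $D'-K_Z-\Delta'-kn(H+\Psi)$ is ample, then $H^i(Z,M_R^{\otimes l}(D'))=0$ for $i>0$ and $0\leq l\leq k$.}
\smallskip

Put $d=\dim R\leq n$. If $d=0$, then $M_R=0$ and the claim is fact (b). Otherwise let $W_1$ be the blowup of $R\times Z$ along the graph of $Z\to R$, with exceptional divisor $E$. It is smooth over $Z$, and it is the base change of the blowup in Proposition \ref{prop-graph}. The derived direct image of $A_R-E$ on $Z$ is $M_R$.

Let $W_l$ be the $l$-fold fiber product of $W_1$ over $Z$, and use the subscript $j$ for pullback from its $j$-th factor. By the K\"unneth formula,
$$H^i(Z,M_R^{\otimes l}(D'))=H^i\Big(W_l,\ D'+\sum_{j=1}^l(A_R-E)_j\Big).$$
We have $K_{W_l}=K_Z+\sum_j(K_R+(d-1)E)_j$. Subtracting $K_{W_l}+\Delta'$ from the divisor on the right leaves
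$$\big(D'-K_Z-\Delta'-ld(H+\Psi)_Z\big)+\sum_j(A_R-K_R-dH)_j+d\sum_j\big(H_j+(H+\Psi)_Z-E_j\big).$$
The first two terms together are the pullback of a nef and big divisor on $Z\times R^l$. The third term is nef by Proposition \ref{prop-graph}. The pullback of $\Delta'$ is snc, since $W_l\to Z$ is smooth. So $(\ast)$ follows from fact (b).

{\bf Step 3:} We compare $M$ with $M_R$. The bundles $A$ and $A_R$ agree on $Y^-$, and by \eqref{equ-partial} their difference on $R$ is the divisor
$$A-A_R=\partial(K_Y-K_R)+e\,\partial(L)+n\Xi.$$
Put $e'=e+(n+1)\gamma$ and $\Lambda=e'\,\partial(L)$. By Lemma \ref{lem-boundary} and Definition \ref{def-gamma},
$$0\leq A-A_R\leq\Lambda,\qquad \Lambda\equiv e'(L-q^*L).$$
Here $q^*L$ stands for the nef bundle $q^*(L_{|Y^0})$.

Let $V=H^0(Y,A)$ and $V_R=H^0(R,A_R)$. Proposition \ref{prop-lifting}, with $L'=(m-e)L+B$, gives a linear embedding $V_R\subset V$ compatible with the inclusion $A_R\subset\rho^*A$. Let $M'\subset M$ be the preimage of $(V/V_R)\otimes\O_Z(-\Lambda)$ under $M\to(V/V_R)\otimes\O_Z$. Then $M(-\Lambda)\subset M'\subset M$, and there is an exact sequence
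\begin{equation}\label{equ-extension}
0\to M_R\to M'\to(V/V_R)\otimes\O_Z(-\Lambda)\to0.
\end{equation}
For surjectivity, note that a local section of $V\otimes\O_Z(-\Lambda)$ evaluates into $A_R$. Since $V_R$ generates $A_R$, it can be corrected to a section of $M$ by a local section of $V_R\otimes\O_Z$.

{\bf Step 4:} We find a divisor that kills the cohomology. Put $\beta=n(\gamma+2\iota)$. Then
$$\beta+e'=2n\iota+(2n+2)\gamma+n+1\leq b.$$
Let $\alpha=\frac12(D-K_Z-\Delta-tL)$, an ample class. The divisor $\gamma L-H=\Xi$ is effective, and $2\iota L-\Psi$ is pseudoeffective by Proposition \ref{prop-psi}. Hence there is an effective $\Q$-divisor
$$\Theta_1\equiv\alpha+k\beta L-kn(H+\Psi).$$
Put $\Theta=\Theta_1+k\Lambda$. Apply Step 1 once more and pull everything back. We may then assume that $\Delta+\Theta$ has snc support and that
$$D-K_Z-\Delta\equiv tL+\alpha+\alpha',$$
where now $\alpha$ is nef and $\alpha'$ is ample. Steps 2 and 3 hold on this model as well.

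Let $D_1=D-\lfloor\Delta+\Theta_1\rfloor$. For $0\leq j\leq k$ the class
$$(D_1-j\Lambda)-K_Z-\{\Delta+\Theta_1\}-kn(H+\Psi)\equiv\alpha'+(t-k\beta-je')L+je'q^*L$$
is ample, because $t\geq kb$. By \eqref{equ-extension}, $M'^{\otimes k}$ has a filtration whose quotients are direct sums of bundles $M_R^{\otimes(k-j)}(-j\Lambda)$. So $(\ast)$ shows that $M'^{\otimes k}(D_1)$ has no higher cohomology. We have inclusions
$$M^{\otimes k}(D-\lfloor\Delta+\Theta\rfloor)=M^{\otimes k}(D_1-k\Lambda)\subset M'^{\otimes k}(D_1)\subset M^{\otimes k}(D).$$
It follows that, for $i>0$, the natural map
\begin{equation}\label{equ-zero}
H^i\big(Z,M^{\otimes k}(D-\lfloor\Delta+\Theta\rfloor)\big)\to H^i\big(Z,M^{\otimes k}(D)\big)
\end{equation}
is zero.

{\bf Step 5:} We show that \eqref{equ-zero} is also surjective. For $s\in[0,1]$ put $D(s)=D-\lfloor\Delta+s\Theta\rfloor$, so that $D(0)=D$. Then
\begin{multline}\label{equ-path}
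D(s)-K_Z-\{\Delta+s\Theta\}\\
\equiv\alpha'+(1-s)\alpha+\big(t-sk(\beta+e')\big)L+skn(H+\Psi)+ske'q^*L.
\end{multline}
This is the sum of $(t-kb)L$ and an ample class.

The divisor $D(s)$ jumps at finitely many rational values $s\in(0,1]$. At such a value, $D(s-\epsilon)=D(s)+E_1+\cdots+E_v$, where the $E_j$ are distinct smooth components of $\Theta$ that do not occur in $\{\Delta+s\Theta\}$. Adding them one at a time, we filter $\O(D)/\O(D(1))$ by the line bundles
$$\O_{E_j}\big(D(s)+E_1+\cdots+E_j\big).$$
By adjunction and \eqref{equ-path}, each of these is $(t-kb)$-adjoint on $E_j$, with boundary the restriction of $\{\Delta+s\Theta\}+E_1+\cdots+E_{j-1}$. We have $t-kb\geq kb\dim E_j$. By induction, applied to the maps $E_j\to Y$, the sheaf $M^{\otimes k}\otimes\O(D)/\O(D(1))$ has no higher cohomology. So \eqref{equ-zero} is surjective, and its target vanishes.
\end{proof}

\begin{theorem}\label{th-main}
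If $m>3n(n+1)(\iota+\gamma)(p+1)$, then $A=K_Y+mL+B$ is very ample and has property $N_p$.
\end{theorem}
\begin{proof}
The hypothesis says that $m-1\geq(p+1)bn$. For $j\geq1$ the divisor
$$jA-K_Y-(m-1)L=L+B+(j-1)A$$
is ample, so $jA$ is $(m-1)$-adjoint on $Y$. Theorem \ref{th-vanishing} with $Z=Y$ gives $H^1(Y,M_A^{\otimes k}\otimes A^{\otimes j})=0$ for $1\leq k\leq p+1$. We conclude by fact (e).
\end{proof}

We finish with the example announced in the introduction.

\begin{example}[Unbounded very ample multiples]\label{ex-hirzebruch}
Let $X$ be the Hirzebruch surface whose invariant sections $C$ and $C_0$ satisfy $C^2=-C_0^2=a\geq3$. Let $f$ be the class of a fiber and put $\L=\O(3C+f)$. The $3a$-th powers of the two coordinates of the base give an exact sequence
$$0\to\L(-3af)\to\L^{\oplus2}\to\L(3af)\to0,$$
which is equivariant for suitable linearizations. Let $\E\subset\L^{\oplus2}$ be the preimage of $\L(3af-2C)$. It is a toric vector bundle of rank two.

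The bundle $\E$ restricts to $\O(1)^{\oplus2}$ on $C_0$ and to $\O(3)\oplus\O(1)$ on the fibers. The subgroup $\G_m\subset T$ fixing $C$ acts on $\E_{|C}$ with two weights that differ by $2$, and so $\E_{|C}=\O(1)\oplus\O(4a+1)$. A toric vector bundle that is ample on all invariant curves is ample \cite{HMP}. Hence $L=\O(1)$ is ample on the threefold $Y=\PP(\E)$ of one-dimensional quotients.

The quotient $\O(1)$ of $\E_{|C}$ gives a curve $\Gamma\subset Y$ with $L\cdot\Gamma=1$. The weights of $\G_m$ on $\Omega^1_Y{}_{|\Gamma}$ are $0$, $1$ and $\pm2$, and the summand of weight $1$ is the conormal bundle $\O(-a)$ of $C$. If $lL$ is very ample, then $\Omega^1_Y(2lL)$ is globally generated, which forces $l\geq a/2$.

On the other hand $\iota(X)=1$ and $\gamma=2$. By Theorem \ref{th-main}, $K_Y+mL$ has property $N_p$ for all $m>108(p+1)$, whatever the value of $a$.
\end{example}

\end{document}
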